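# Lipschitz Operators of Near-Best Rational Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_{m,n}$ be the set of real rational functions of type $(m,n)$ without poles on $[-1,1]$. Best uniform approximation from $R_{m,n}$ is a discontinuous operation. We show that approximation which is best up to a constant factor can be made Lipschitz continuous. More precisely, $R_{m,n}$ is an absolute Lipschitz retract in the uniform metric whenever $m\ge n-1$; this includes the rational functions of degree at most $n$, for every $n$. In the metric of $L_p$, $1<p<\infty$, the same holds for all $m$ and $n$. We also prove an analogue for complex rational functions on the unit circle and all $1<p\le\infty$.

*Key words:* rational approximation, Lipschitz selection, absolute Lipschitz retract, Nagata dimension, Hankel operator.

**Contents**

1. Introduction.
2. The Nagata dimension of sets of rational functions.
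3. Main theorems in the uniform norm.
4. Main theorems in $L_p$.
5. A lower bound for the Lipschitz constant.

## 1. Introduction.

Let $I=[-1,1]$, and let $\mathcal P_k$ be the space of real polynomials of degree at most $k$. For integers $m,n\ge0$ put
$$R_{m,n}=\{P/Q:\ P\in\mathcal P_m,\ Q\in\mathcal P_n,\ Q>0\text{ on }I\}.$$
Let $X_p$ be the real space $L_p(I)$ if $p<\infty$, and let $X_\infty=C(I)$. For $f\in X_p$ write $E(f)=\inf\{\|f-r\|_p:r\in R_{m,n}\}$.

**Problem 1.1.** Given $\gamma\ge1$, assign to each $f\in X_p$ the set of its near-best approximants
$$F_\gamma(f)=\{r\in R_{m,n}:\ \|f-r\|_p\le\gamma E(f)\}.$$
*Is there a constant $\gamma=\gamma(m,n,p)$ for which the set-valued mapping $F_\gamma$ has a Lipschitz selection?*

The stability of rational approximation has a long history, surveyed in [ART]. For $n\ge1$ the operator of best uniform approximation is discontinuous; see Werner [W]. Konyagin [K] showed that for each $\varepsilon>0$ there is a *continuous* operator from $C(I)$ to $R_{m,n}$ with error at most $E(f)+\varepsilon$.

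For $\gamma$ close to $1$ there are obstructions. Ryutin [R2] excluded uniformly continuous selections in $C(I)$ for a wide class of sets of generalized rational functions. In $L_p$, $1<p<\infty$, even continuous selections fail to exist, by a result of Tsar'kov (see [ART]). One must therefore allow a large $\gamma$ in Problem 1.1.

The closest positive result is also due to Ryutin [R1]. He constructed Lipschitz retractions onto certain curves and surfaces, and deduced Lipschitz selections for some low dimensional sets of fractions, among them $R_{0,1}$. We know of no earlier result for arbitrary degree in any of these norms.

It is convenient to restate the problem in terms of retractions.

**Definition 1.2.** A metric space $Y$ is an *absolute Lipschitz retract* if, for every metric space $X\supset Y$, there is a Lipschitz mapping $\Pi:X\to Y$ which is the identity on $Y$.

**Claim 1.3.** *An $L$-Lipschitz retraction $\Pi:X_p\to R_{m,n}$ is a selection of $F_{1+L}$. Conversely, every selection of $F_\gamma$ is a retraction.*

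Indeed, $\|f-\Pi f\|_p\le\|f-r\|_p+\|\Pi r-\Pi f\|_p\le(1+L)\|f-r\|_p$ for each $r\in R_{m,n}$, and $E$ vanishes on $R_{m,n}$.

Here are the main results.

**Theorem 1.4.** *Let $m\ge n-1$. Then $R_{m,n}$ with the uniform metric is an absolute Lipschitz retract.*

*In particular, there are a constant $L=L(m,n)$ and an operator $\Pi:C(I)\to R_{m,n}$ such that for all $f,g\in C(I)$*
$$\|\Pi f-\Pi g\|_\infty\le L\|f-g\|_\infty\qquad\text{and}\qquad\|f-\Pi f\|_\infty\le(1+L)E(f).$$

**Theorem 1.5.** *Let $1<p<\infty$. For all $m,n\ge0$ the set $R_{m,n}$ with the metric of $L_p(I)$ is an absolute Lipschitz retract. Hence Problem 1.1 has a positive answer for these $p$ and all $m,n$.*

Let $\mathbb D$ be the open unit disc and $\mathbb T$ its boundary. Denote by $\mathcal S_n$ the set of complex rational functions which vanish at $\infty$ and have at most $n$ poles, all in $\mathbb D$. These are the strictly proper stable transfer functions of order at most $n$. For $p=2$ and $p=\infty$ the next theorem says that near-optimal model reduction can be carried out by a Lipschitz operator.

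**Theorem 1.6.** *For every $n\ge0$ and $1<p\le\infty$ the set $\mathcal S_n$ with the metric of $L_p(\mathbb T)$ is an absolute Lipschitz retract.*

The constant in Theorem 1.4 cannot be independent of the degree.

**Proposition 1.7.** *Every retraction of $C(I)$ onto $R_{m,n}$ has Lipschitz constant at least $c\log(m+n+1)$, where $c>0$ is an absolute constant.*

The main difficulty is that the poles may approach $I$ at arbitrary places and at unrelated rates, so that bounded subsets of $R_{m,n}$ need not be precompact. We use a criterion of Lang and Schlichenmaier [LS]. It requires a covering property, proved in Section 2, and Lipschitz fillings of spheres.

The natural way to join $P_0/Q_0$ to $P_1/Q_1$ is the path $(P_0+tP_1)/(Q_0+tQ_1)$, $0\le t\le\infty$, which is the standard tool for continuous selections. In Section 4 we show that in $L_p$, $1<p<\infty$, these paths and their higher dimensional analogues have Lipschitz parametrizations. In the uniform norm they do not. For example, the path from $\varepsilon/(x+1+\varepsilon)$ to $1$ has diameter at most $1$ and length of order $\log(1/\varepsilon)$. In Section 3 we therefore build a different homotopy, using a gap in the singular values of a Hankel operator.

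**Remark 1.8.** We do not settle the case $p=\infty$, $m\le n-2$, or the case $p=1$. In the first of these only the filling of spheres is missing; see Corollary 2.6. We make no attempt to optimize the constants. ◁

## 2. The Nagata dimension of sets of rational functions.

Zeros and poles are counted with multiplicity. The letter $C$ denotes positive constants depending only on $m,n,p$, unless further parameters are indicated. We write $a\asymp b$ if $a\le Cb$ and $b\le Ca$.

A metric space $Y$ has *finite Nagata dimension* if there are constants $c,N$ with the following property. For each $s>0$ the space $Y$ has a covering by sets of diameter at most $cs$ such that every set of diameter at most $s$ meets at most $N$ of them. This property passes to subsets, bi-Lipschitz images and finite products.

We call $Y$ *Lipschitz connected* if for each $k\ge0$ there is a constant $c_k$ such that every $L$-Lipschitz mapping from the unit sphere $\mathbb S^k\subset\mathbb R^{k+1}$ to $Y$ extends to a $c_kL$-Lipschitz mapping from the closed unit ball to $Y$.

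**Theorem 2.1** (Lang, Schlichenmaier [LS]). *A complete, Lipschitz connected metric space of finite Nagata dimension is an absolute Lipschitz retract.*

In this section $1<p\le\infty$.

**Lemma 2.2.** *The sets $R_{m,n}\subset L_p(I)$ and $\mathcal S_n\subset L_p(\mathbb T)$ are closed.*

*Proof.* Let $P_k/Q_k\to f$ in $L_p(I)$, with $Q_k>0$ and $\max_IQ_k=1$. The $P_k$ are bounded in $L_p(I)$. Along a subsequence, $P_k\to P$ and $Q_k\to Q\ne0$, so $f=P/Q$ almost everywhere. As $f$ is integrable, the reduced fraction has no poles on $I$. Thus $f\in R_{m,n}$.

For $\mathcal S_n$ take $Q_k$ monic of degree $n$ with zeros in $\mathbb D$, and $\deg P_k<n$. The same argument gives a limit which vanishes at $\infty$ and has at most $n$ poles, all in $\overline{\mathbb D}$. By integrability none of them lies on $\mathbb T$. ∎

Let $\mathcal Q_j$ be the set of complex rational functions with at most $j$ poles on the Riemann sphere, none of them on $I$. We give it the metric of $L_p(I)$. We put $\mathcal Q_{-1}=\emptyset$ and $\operatorname{dist}(\cdot,\emptyset)=\infty$.

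Let $d(w)=\operatorname{dist}(w,I)$. For $\varphi\in\mathcal Q_n$ let $G(\varphi)$ consist of $\infty$ and of all $w\in\mathbb C\setminus I$ such that
$$d(w)>1\qquad\text{or}\qquad |w-z|\le d(w)/2\ \text{ for some pole }z\text{ of }\varphi.$$
All poles of $\varphi$ belong to $G(\varphi)$.

**Lemma 2.3.** *There is a constant $A=A(n,p)\ge1$ such that the following holds. If $\varphi\in\mathcal Q_n$, $\psi\in\mathcal Q_j$, $j\le n$, and $\psi$ has a pole outside $G(\varphi)$, then*
$$\operatorname{dist}(\psi,\mathcal Q_{j-1})\le A\|\psi-\varphi\|_p.$$

*Proof.* Let $w$ be such a pole. Then $d=d(w)\le1$, and $\varphi$ has no poles in the disc $|z-w|\le d/2$. Write $u=\psi-\varphi=U/Q$ in lowest terms, so that $\deg U,\deg Q\le2n$.

The distances from $w$ to the poles of $\psi$ cut $[d/8,d/4]$ into at most $n+1$ intervals. Let $\rho$ be the midpoint of the longest one, and let $\Gamma$ be the circle $|z-w|=\rho$. Each zero $\zeta$ of $Q$ is at distance at least $d/(16(n+1))$ from $\Gamma$.

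Let $x_0\in I$ be nearest to $w$, and let $J\subset I$ be an interval of length $d$ containing $x_0$. For $x\in J$ and $z\in\Gamma$ we have $|x-z|\le3d$. Hence $|x-\zeta|\le C|z-\zeta|$ for each $\zeta$, and so $|Q(x)|\le C|Q(z)|$. By scaling and the equivalence of norms on polynomials of degree at most $2n$, we also have $|U(z)|\le Cd^{-1/p}\|U\|_{L_p(J)}$. Therefore
$$|u(z)|\le Cd^{-1/p}\|u\|_p,\qquad z\in\Gamma.$$

Let $\psi_0$ be the sum of the principal parts of $\psi$ at its poles inside $\Gamma$. These are also the principal parts of $u$ there. By Cauchy's formula, for $x\in I$,
$$|\psi_0(x)|=\Big|\frac1{2\pi i}\int_\Gamma\frac{u(z)}{x-z}\,dz\Big|\le\frac{Cd^{1-1/p}}{d+|x-x_0|}\,\|u\|_p.$$
Since $p>1$, this gives $\|\psi_0\|_p\le C\|u\|_p$. Finally, $\psi-\psi_0\in\mathcal Q_{j-1}$. ∎

**Lemma 2.4.** *Let $\varphi\in\mathcal Q_n$. Let $\mathcal U\subset\mathcal Q_{2n}$ be a set of functions of norm at most $1$, with all poles in $G(\varphi)$ and with mutual distances at least $1/3$. Then $\#\,\mathcal U\le C$.*

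*Proof.* For finite $w\in G(\varphi)$ put $l_w(x)=1-x/w$ if $d(w)>1$, and $l_w(x)=x-w$ otherwise. Fix $\eta>0$ with $(1+\eta)^{2n}\le13/12$. We claim that $G(\varphi)\setminus\{\infty\}$ splits into at most $C$ classes such that
$$|l_w/l_{w'}-1|\le\eta\ \text{ on }I\quad\text{whenever }w,w'\text{ lie in the same class.}$$

If $d(w)>1$, then $|1/w|<1$ and $|l_w|\ge1/2$ on $I$. For these points it suffices to cut the unit disc of the variable $1/w$ into sets of diameter at most $\eta/2$. Each remaining point satisfies $|w-z|\le d(w)/2$ for one of at most $n$ poles $z$. Then $|w-z|\le d(z)$ and $|l_w|\ge d(w)\ge2d(z)/3$ on $I$. So it suffices to cut the disc $|w-z|\le d(z)$ into sets of diameter at most $\eta\,d(z)/2$. This proves the claim.

Choose a representative of each class. Write $u\in\mathcal U$ as $U/Q$, where $\deg U\le2n$ and $Q$ is a product of at most $2n$ factors $l_w$. Replacing each $w$ by its representative, we obtain a polynomial $Q_0$ with $|Q/Q_0-1|\le1/12$ on $I$. Thus $\|u-U/Q_0\|_p\le1/12$.

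There are at most $C$ possibilities for $Q_0$. For each of them the functions $U/Q_0$ are $1/6$-separated and lie in a ball of radius $2$ in a normed space of complex dimension $2n+1$. A comparison of volumes bounds their number. ∎

**Proposition 2.5.** *The space $\mathcal Q_n$ has finite Nagata dimension.*

*Proof.* Fix $s>0$. Put $\Lambda=3A+1$, and for $0\le j\le n$ put
$$s_j=\Lambda^{n-j}s,\qquad Y_j=\{\psi\in\mathcal Q_j:\ \operatorname{dist}(\psi,\mathcal Q_{j-1})>3As_j\}.$$
Let $N_j$ be a maximal $s_j$-separated subset of $Y_j$. Consider the balls $B(\psi,2s_j)$, where $\psi\in N_j$ and $0\le j\le n$. Their diameters are at most $4\Lambda^ns$.

These balls cover $\mathcal Q_n$. Indeed, given $\varphi\in\mathcal Q_n$, take the least $j$ with $\operatorname{dist}(\varphi,\mathcal Q_j)<s_j$; the index $j=n$ has this property. Choose $\psi\in\mathcal Q_j$ with $\|\varphi-\psi\|_p<s_j$. If $j\ge1$, then by minimality
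$$\operatorname{dist}(\psi,\mathcal Q_{j-1})>s_{j-1}-s_j=3As_j.$$
So $\psi\in Y_j$, which is also true if $j=0$. Hence $\varphi$ lies within $2s_j$ of a point of $N_j$.

Now consider a set of diameter at most $s$, and fix a point $\varphi$ in it. If the set meets $B(\psi,2s_j)$ with $\psi\in N_j$, then $\|\psi-\varphi\|_p\le3s_j$. By Lemma 2.3 all poles of $\psi$ lie in $G(\varphi)$. For each $j$, Lemma 2.4 applies to the functions $(\psi-\varphi)/(3s_j)$. Thus the set meets at most $C(n+1)$ balls. ∎

To pass to the circle we use the Möbius mappings
$$\kappa_\pm(x)=\pm\frac{1+ix}{1-ix}.\tag{2.1}$$
They carry $I$ onto two complementary half-circles, and $1\le|\kappa_\pm'|\le2$ on $I$. Hence $\varphi\mapsto(\varphi\circ\kappa_+,\varphi\circ\kappa_-)$ is a bi-Lipschitz embedding of $\mathcal S_n$ into $\mathcal Q_n\times\mathcal Q_n$. Also $R_{m,n}\subset\mathcal Q_{\max(m,n)}$. Together with Theorem 2.1 and Lemma 2.2 this yields

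**Corollary 2.6.** *Let $1<p\le\infty$, and let $Y$ be $R_{m,n}$ or $\mathcal S_n$ with the $L_p$ metric. If $Y$ is Lipschitz connected, then it is an absolute Lipschitz retract.*

## 3. Main theorems in the uniform norm.

Here we prove Theorem 1.4 and the case $p=\infty$ of Theorem 1.6. For $n=0$ the sets in question are linear spaces, hence Lipschitz connected. So we assume that $n\ge1$.

### 3.1 Hankel operators of finite rank.

Let $g$ be a rational function without poles on $\mathbb T$. We write $\|g\|_\infty=\max_{\mathbb T}|g|$, and we call $g$ *real* if $g(\bar z)=\overline{g(z)}$. Let $\mathcal S_n^{\mathbb R}$ be the set of real elements of $\mathcal S_n$, and let $\mathcal A$ be the algebra of rational functions without poles in $\overline{\mathbb D}$.

Let $\mathbf P_-$ be the orthogonal projection of $L_2(\mathbb T)$ onto $(H^2)^\perp$. Then $\mathbf P_-g$ is the sum of the principal parts of $g$ in $\mathbb D$. The Hankel operator $H_gh=\mathbf P_-(gh)$, $h\in H^2$, has the matrix $(\hat g(-i-j-1))_{i,j\ge0}$, and $\|H_g\|\le\|g\|_\infty$. Let $\sigma_1(g)\ge\sigma_2(g)\ge\dots$ be its singular values.

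We need three classical theorems; see [P, Chapters 1 and 4].

* **Kronecker.** Let $B=\prod(z-a)/(1-\bar az)$, the product being over the poles $a$ of $g$ in $\mathbb D$. Then $\ker H_g=BH^2$. So the rank of $H_g$ is the number of these poles.
* **Nehari.** There is $F\in H^\infty$ with $\|g-F\|_\infty=\|H_g\|$.
* **Adamjan–Arov–Krein** [AAK]. For each $j\ge0$ there is exactly one $\psi\in\mathcal S_j$ with $\|H_g-H_\psi\|=\sigma_{j+1}(g)$.

By uniqueness, the function $\psi$ in the last statement is real if $g$ is real.

Estimates of the following kind are well known; compare [G].

**Lemma 3.1.** *If $g$ has at most $N$ poles in $\mathbb D$, then*
$$\|\mathbf P_-g\|_\infty\le\sum_{k\ge1}|\hat g(-k)|\le\pi N\|H_g\|\le\pi N\|g\|_\infty.$$

*Proof.* Put $a_k=\hat g(-k-1)$, and choose unimodular $\epsilon_k$ with $\epsilon_ka_k=|a_k|$. By Hilbert's inequality the matrix $M=(\epsilon_{i+j}/(i+j+1))_{i,j\ge0}$ has norm at most $\pi$. The matrix $\Gamma=(a_{i+j})$ has rank at most $N$. Hence $\sum_k|a_k|=\operatorname{tr}(\Gamma M)\le\pi N\|\Gamma\|$. ∎

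The next lemma solves a Bézout equation. It is essential that the bound involves only the smallest non-zero singular value, and not the norm of $\psi$.

**Lemma 3.2.** *Let $\psi\in\mathcal S_j$, $j\ge1$, and let $\sigma=\sigma_j(\psi)>0$. Write $\psi=g/B$, where $B$ is the Blaschke product of the poles of $\psi$ and $g\in\mathcal A$. Then there is $b\in\mathcal A$ with*
$$1+bg\in B\mathcal A\qquad\text{and}\qquad\|b\|_\infty\le2/\sigma.$$
*If $\psi$ is real, then $b$ can be chosen real.*

*Proof.* The function $g$ does not vanish at the zeros of $B$. By Hermite interpolation there is a polynomial $b_0$ with $1+b_0g\in B\mathcal A$.

Let $h\in H^2$, and let $k$ be the orthogonal projection of $b_0h$ onto $H^2\ominus BH^2$. Then $H_{b_0/B}h=k/B$. Since $k\perp\ker H_\psi$ and $b_0h-k\in\ker H_\psi$,
$$\sigma\|k\|_2\le\|H_\psi k\|_2=\|\mathbf P_-(gb_0h/B)\|_2=\|\mathbf P_-(h/B)\|_2\le\|h\|_2.$$
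Thus $\|H_{b_0/B}\|\le1/\sigma$.

Nehari's theorem gives $F\in H^\infty$ with $\|b_0/B-F\|_\infty\le1/\sigma$. As $b_0/B$ is continuous on $\mathbb T$, a Fejér mean $F_0$ of $F$ of high order satisfies $\|b_0/B-F_0\|_\infty\le2/\sigma$. Put $b=b_0-BF_0$.

If $\psi$ is real, then so are $B$ and $g$, and we replace $b(z)$ by $\frac12\big(b(z)+\overline{b(\bar z)}\big)$. ∎

### 3.2 Lipschitz contractions of balls.

**Proposition 3.3.** *Let $Y$ be $\mathcal S_n$ or $\mathcal S_n^{\mathbb R}$ with the uniform metric, and let $K$ be a closed ball in $Y$ of radius $\delta>0$. There are $\psi\in Y$ and $\Phi:K\times[0,1]\to Y$ such that $\Phi(\varphi,0)=\psi$, $\Phi(\varphi,1)=\varphi$, and*
$$\|\Phi(\varphi,t)-\Phi(\tilde\varphi,\tilde t)\|_\infty\le C\big(\|\varphi-\tilde\varphi\|_\infty+\delta|t-\tilde t|\big).\tag{3.1}$$

*Proof.* *STEP 1. The choice of $\psi$.* Let $\varphi_0$ be the center of $K$. Put $\delta_j=(100n)^{n-j}\delta$ for $0\le j\le n$. Let $j$ be the least index with $\sigma_{j+1}(\varphi_0)\le\delta_j$. It exists because $\sigma_{n+1}(\varphi_0)=0$.

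The Adamjan–Arov–Krein theorem gives $\psi\in\mathcal S_j\cap Y$ with $\|H_{\varphi_0}-H_\psi\|\le\delta_j$. By Lemma 3.1, $\|\varphi_0-\psi\|_\infty\le2\pi n\delta_j$. Hence
$$\|\varphi-\psi\|_\infty\le\rho:=8n\delta_j\qquad\text{for all }\varphi\in K.$$

If $j\ge1$, then by the minimality of $j$,
$$\sigma_j(\psi)\ge\sigma_j(\varphi_0)-\delta_j>\delta_{j-1}-\delta_j\ge99n\delta_j.$$
In this case we take $g,B,b$ from Lemma 3.2. If $j=0$, then $\psi=0$, and we put $g=b=0$ and $B=1$. In both cases, with $\beta=bB$,
$$1+bg\in B\mathcal A\qquad\text{and}\qquad\|\beta\|_\infty\,\rho\le1/4.\tag{3.2}$$

*STEP 2. A homotopy which does not increase the number of poles.* For $\varphi\in K$ and $0\le t\le1$ put
$$w=\varphi-\psi,\qquad\Psi(\varphi,t)=\psi+\frac{tw}{1-(1-t)\beta w}.\tag{3.3}$$
This amounts to multiplying $w/(1-\beta w)$ by $t$. Substitutions of this kind are familiar from the Youla–Kučera parametrization in control theory; see [V].

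We claim that $\Psi(\varphi,t)$ has no poles on $\mathbb T$ and at most $n$ poles in $\mathbb D$. Write $\varphi=g_1/B_1$, where $g_1\in\mathcal A$ and $B_1$ is a Blaschke product of degree at most $n$. The function
$$\Delta=B_1\big(1-(1-t)\beta w\big)=B_1-(1-t)\,b\,(Bg_1-gB_1)$$
belongs to $\mathcal A$. By (3.2), $|\Delta-B_1|\le1/4<|B_1|$ on $\mathbb T$. By Rouché's theorem, $\Delta$ has at most $n$ zeros in $\mathbb D$ and none on $\mathbb T$. Next,
$$\Psi(\varphi,t)=\frac{g\Delta+t(Bg_1-gB_1)}{B\Delta}.$$
Modulo $B\mathcal A$ the numerator equals
$$gB_1+(1-t)bg^2B_1-tgB_1=(1-t)\,gB_1\,(1+bg),$$
which lies in $B\mathcal A$ by (3.2). So the factor $B$ cancels, and the claim follows.

*STEP 3. The estimate.* Put $\Phi(\varphi,t)=\mathbf P_-\Psi(\varphi,t)$. By Step 2 this function belongs to $\mathcal S_n$. If $Y=\mathcal S_n^{\mathbb R}$, then all functions in (3.3) are real, so $\Phi(\varphi,t)\in Y$. The values at $t=0$ and $t=1$ are $\psi$ and $\varphi$.

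Fix a point of $\mathbb T$, so that $\beta$ is a number, and regard $w$ as a complex variable. On the convex set $\{|w|\le\rho\}\times[0,1]$ the function $k(w,t)=tw/(1-(1-t)\beta w)$ satisfies
$$|\partial_wk|=\frac{t}{|1-(1-t)\beta w|^2}\le2,\qquad|\partial_tk|=\frac{|w|\,|1-\beta w|}{|1-(1-t)\beta w|^2}\le3\rho.$$
Therefore
$$\|\Psi(\varphi,t)-\Psi(\tilde\varphi,\tilde t)\|_\infty\le2\|\varphi-\tilde\varphi\|_\infty+3\rho|t-\tilde t|.$$
The difference on the left has at most $2n$ poles in $\mathbb D$, and $\rho\le C\delta$. Now Lemma 3.1 gives (3.1). ∎

**Corollary 3.4.** *The spaces $\mathcal S_n$ and $\mathcal S_n^{\mathbb R}$ are Lipschitz connected in the uniform metric.*

*Proof.* Let $f:\mathbb S^k\to Y$ be $L$-Lipschitz, $L>0$. Its image lies in a ball of radius $\delta=2L$. Take $\Phi$ for this ball and put
$$F(s\xi)=\Phi\big(f(\xi),\max\{2s-1,0\}\big),\qquad\xi\in\mathbb S^k,\ 0\le s\le1.$$
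This mapping extends $f$ and is constant for $s\le1/2$. By (3.1) it is $CL$-Lipschitz. ∎

Corollaries 3.4 and 2.6 prove Theorem 1.6 for $p=\infty$.

### 3.3 Passing to the interval.

*Proof of Theorem 1.4.* We use the standard correspondence between Chebyshev and Laurent expansions. Put $\ell=m-n\ge-1$. To a real rational function $r$ without poles on $I$ assign
$$g(z)=r\Big(\frac{z+z^{-1}}2\Big)=\sum_{k\in\mathbb Z}c_{|k|}z^k\quad(z\in\mathbb T),\qquad c_k\in\mathbb R.$$
The Joukowski mapping takes $\mathbb D$ conformally onto the complement of $I$ in the sphere and sends $0$ to $\infty$. So if $r=P/Q\ne0$ in lowest terms, the number of poles of $z^\ell g$ in $\mathbb D$ is
$$\deg Q+\max\{0,\ \deg P-\deg Q-\ell\}=\max\{\deg Q,\ \deg P-\ell\}.$$
Consequently $r\in R_{m,n}$ if and only if
$$\psi:=\mathbf P_-(z^\ell g)=\sum_{k\ge1}c_{k+\ell}\,z^{-k}\in\mathcal S_n^{\mathbb R}.\tag{3.4}$$
The formula for $\psi$ uses the assumption $\ell\ge-1$.

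Define $T:R_{m,n}\to\mathbb R^{\ell+1}\times\mathcal S_n^{\mathbb R}$ by $Tr=(c_0,\dots,c_\ell;\psi)$. For $\ell=-1$ the first factor is absent. Each coefficient $c_k$ occurs in $Tr$ exactly once, so $T$ is injective.

The mapping $T$ is also onto. Indeed, any element of the target determines a real sequence $(c_k)$ for which $h(z)=c_0/2+\sum_{k\ge1}c_kz^{-k}$ is rational and has no poles in $|z|\ge1$. The function $h(z)+h(1/z)$ is invariant under $z\mapsto1/z$. Hence it equals $r((z+z^{-1})/2)$ for a real rational $r$ without poles on $I$, and $r\in R_{m,n}$ by (3.4).

Let $r,\tilde r\in R_{m,n}$. Clearly $|c_k-\tilde c_k|\le\|r-\tilde r\|_\infty$. We apply Lemma 3.1 with $N=2n$, first to $z^\ell(g-\tilde g)$ and then to $\psi-\tilde\psi$. This gives
$$\|\psi-\tilde\psi\|_\infty\le2\pi n\|r-\tilde r\|_\infty,\qquad\|r-\tilde r\|_\infty\le2\sum_{k=0}^{\ell}|c_k-\tilde c_k|+4\pi n\|\psi-\tilde\psi\|_\infty.$$
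Thus $T$ is a bi-Lipschitz bijection. Its range is Lipschitz connected by Corollary 3.4, and so is $R_{m,n}$. Corollary 2.6 and Claim 1.3 now give the theorem. ∎

## 4. Main theorems in $L_p$.

In this section $1<p<\infty$. Let $\mathcal T_n$ be the set of quotients $P/Q$ of real trigonometric polynomials of degree at most $n$ with $Q>0$ on $\mathbb T$. We treat two cases together:
$$(Y,\Omega)=(R_{m,n},I)\qquad\text{and}\qquad(Y,\Omega)=(\mathcal T_n,\mathbb T).$$
In both, $Y$ carries the metric of $L_p(\Omega)$.

### 4.1 Mixtures of rational functions.

Fix $r_i=P_i/Q_i\in Y$, $1\le i\le N$, together with their representations. For $t\in[0,\infty)^N\setminus\{0\}$ put
$$Q^t=\sum_it_iQ_i,\qquad\theta_i^t=\frac{t_iQ_i}{Q^t},\qquad r^t=\frac{\sum_it_iP_i}{Q^t}=\sum_i\theta_i^t\,r_i.$$
We call $r^t$ a *mixture* of the $r_i$. It belongs to $Y$. The functions $\theta^t_i$ are non-negative and sum to $1$.

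We shall parametrize mixtures by the averages of the $\theta_i^t$. Part (i) of the next lemma is a form of Sinkhorn's scaling theorem [Si]. Part (ii) is analogous to the stability estimate for Laguerre cells of Bansil and Kitagawa [BK].

**Lemma 4.1.** *Let $\mu$ be a Borel probability measure on $\Omega$.*

*(i) If $\lambda_i\ge0$ and $\sum\lambda_i=1$, then there is $t$, unique up to a positive factor, with $\int\theta_i^t\,d\mu=\lambda_i$ for all $i$. Moreover, $t_i=0$ exactly when $\lambda_i=0$.*

*(ii) For all $t,s$ and every $i$,*
$$\int|\theta_i^s-\theta_i^t|\,d\mu\le2\sum_j\Big|\int(\theta_j^s-\theta_j^t)\,d\mu\Big|.$$

*Proof.* We begin with (ii). Discard the indices with $t_i=s_i=0$, and order the rest so that $s_i/t_i\in[0,\infty]$ does not increase. For each $l$,
$$D_l:=\sum_{i\le l}(\theta_i^s-\theta_i^t)=\frac1{Q^sQ^t}\sum_{i\le l<j}(s_it_j-t_is_j)Q_iQ_j\ge0\quad\text{on }\Omega.$$
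Since $|\theta_i^s-\theta_i^t|=|D_i-D_{i-1}|\le D_i+D_{i-1}$, integration gives (ii).

The last assertion of (i) holds because $Q_i>0$. So we may assume that all $\lambda_i$ are positive. The function
$$f(\tau)=\int\log\Big(\sum_ie^{\tau_i}Q_i\Big)d\mu-\sum_i\lambda_i\tau_i,\qquad\tau\in\mathbb R^N,$$
does not change when the same number is added to all $\tau_i$. It differs from $\sum_i\lambda_i(\max_j\tau_j-\tau_i)$ by a bounded function. Hence it attains its minimum. At a minimum point the equations $\partial_if=0$ say that $t_i=e^{\tau_i}$ is a solution.

If $s$ is another solution, then by (ii) there is a point of $\Omega$ at which $\theta_i^s=\theta_i^t$ for all $i$. So $s$ is proportional to $t$. ∎

The next lemma fails for $p=\infty$, as the function $u=1$ shows.

**Lemma 4.2.** *Let $u$ be a quotient of polynomials of degree at most $M$, without poles on $[0,a]$. Then*
$$\int_0^a|u(y)|\,y^{1/p-1}\,dy\le C(M,p)\,\|u\|_{L_p(0,a)}.$$

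*Proof.* We may assume that $u\ne0$ and, by scaling, that $a=1$. For $k\ge0$ let $b_k$ be the part of the integral over $J_k=[2^{-k-1},2^{-k}]$. By Hölder's inequality, $b_k\le\|u\|_{L_p(0,1)}$.

Call $k$ exceptional if $u$ has a zero or a pole with modulus in $[2^{-k-2},2^{-k+1}]$. There are at most $8M$ such $k$. The other indices form at most $8M+1$ blocks of consecutive integers.

Fix a block, and let $J$ be the union of its intervals $J_k$. For each finite zero or pole $z$ of $u$, either $|z|\le y/2$ for all $y\in J$, or $|z|\ge2y$ for all $y\in J$. Accordingly $|y-z|\asymp y$ or $|y-z|\asymp|z|$ on $J$. Hence there are $c>0$ and an integer $e$, $|e|\le M$, such that $|u(y)|\asymp cy^e$ on $J$, with constants depending on $M$. Within the block, therefore,
$$b_k\asymp c\,2^{-k(e+1/p)}.$$
Since $|e+1/p|\ge\min\{1/p,1-1/p\}>0$, the sum of the $b_k$ over the block is at most $C(M,p)\sup_kb_k$. ∎

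**Lemma 4.3.** *There is a finite measure $\nu$ on $\Omega$, depending on $Q_1,\dots,Q_N$, such that*
$$\|r^t-r^s\|_p\asymp\int|r^t-r^s|\,d\nu\qquad\text{for all }t,s.$$
*The constants depend only on $N,m,n,p$.*

*Proof.* First let $\Omega=I$. Let $Z$ be the set of complex zeros of $Q_1,\dots,Q_N$. Put
$$\omega(x)=\min\{1,\operatorname{dist}(x,Z)\},\qquad d\nu=\omega(x)^{1/p-1}dx.$$
We have $|Q_i'|\le nQ_i/\omega$ on $I$, and the same inequality follows for every $Q^t$. Hence $u=r^t-r^s$ has the form $U/W$, where $U\in\mathcal P_{m+n}$, $W=Q^tQ^s$ and $|W'|\le2nW/\omega$.

Partition $I$ into the maximal dyadic subintervals $J$ with $|J|\le\min_J\omega$. Since $\omega$ is positive and $1$-Lipschitz, the partition is finite, and $|J|\le\omega\le4|J|$ on each $J$. On $J$ the polynomial $W$ varies by a factor of at most $e^{2n}$. The equivalence of norms on $\mathcal P_{m+n}$ therefore gives $\max_J|u|\le C|J|^{-1}\int_J|u|\,dx$. Hence
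$$\|u\|_p\le\sum_J|J|^{1/p}\max_J|u|\le C\int|u|\,d\nu.$$

For the converse, let $a_z$ be the point of $I$ nearest to $z\in Z$. Then $|x-a_z|\le|x-z|$ for $x\in I$, so
$$\omega(x)^{1/p-1}\le1+\sum_{z\in Z}|x-a_z|^{1/p-1}.$$
We apply Hölder's inequality to the first term, and Lemma 4.2 on both sides of each $a_z$. As $\#Z\le Nn$, we obtain $\int|u|\,d\nu\le C(N,m,n,p)\|u\|_p$.

Now let $\Omega=\mathbb T$. Each substitution $z=\kappa_\pm(x)$ from (2.1) turns a real trigonometric polynomial of degree at most $n$ into an element of $\mathcal P_{2n}$ divided by $(1+x^2)^n$. So it turns mixtures in $\mathcal T_n$ into mixtures in $R_{2n,2n}$. The first case gives two measures on $I$, and we let $\nu$ be the sum of their images under $\kappa_\pm$. ∎

### 4.2 Filling spheres.

**Proposition 4.4.** *The spaces $R_{m,n}\subset L_p(I)$ and $\mathcal T_n\subset L_p(\mathbb T)$ are Lipschitz connected.*

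*Proof.* Let $f:\mathbb S^k\to Y$ be Lipschitz. Since $Y$ is a cone, we may assume that $f$ is $1$-Lipschitz. In this proof the constants may also depend on $k$.

Let $O$ be the open unit ball of $\mathbb R^{k+1}$. We use a Whitney partition of unity on $O$; see [St, Chapter VI]. It consists of points $y_i\in O$ and functions $\lambda_i\ge0$ with $\sum\lambda_i=1$ on $O$. With $\rho_i=1-|y_i|$ and a constant $K=K(k)$, they have the following properties:

* $\lambda_i$ vanishes outside the ball $B_i=B(y_i,\rho_i/4)$ and is $K/\rho_i$-Lipschitz;
* the set $J_i=\{j:B_j\cap B_i\ne\emptyset\}$ has at most $K$ elements.

Note that $\rho_j\asymp\rho_i$ for $j\in J_i$, and $1-|y|\asymp\rho_i$ for $y\in B_i$.

*STEP 1. The extension.* Let $\xi_i\in\mathbb S^k$ be a point nearest to $y_i$. Put $r_i=f(\xi_i)$ and fix a representation $r_i=P_i/Q_i$. For $j\in J_i$ we have $\|r_j-r_i\|_p\le|\xi_j-\xi_i|\le C\rho_i$.

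Let $\nu_i$ be the measure of Lemma 4.3 for the family $\{r_j:j\in J_i\}$, and put $h_i=\sum_{j\in J_i}|r_j-r_i|$. Each $r_j$ is itself a mixture, so
$$\|h_i\|_p\le C\rho_i\qquad\text{and}\qquad\int h_i\,d\nu_i\le C\rho_i.$$
Consequently there is a probability measure $\mu_i$ on $\Omega$ with
$$h_i\,d\nu_i\le C\rho_i\,d\mu_i.\tag{4.1}$$

For $y\in O$ put $\mu_y=\sum_i\lambda_i(y)\mu_i$. Apply Lemma 4.1(i) to the measure $\mu_y$ and the finitely many non-zero numbers $\lambda_j(y)$. Denote the resulting functions by $\theta_j^y$, and put $\theta_j^y=0$ if $\lambda_j(y)=0$. Thus
$$\int\theta_j^y\,d\mu_y=\lambda_j(y)\qquad\text{for all }j.\tag{4.2}$$
Define $F(y)=\sum_j\theta_j^y\,r_j\in Y$ for $y\in O$, and $F=f$ on $\mathbb S^k$.

*STEP 2. The estimate inside the ball.* Fix $y\in O$, and choose $i$ with $\lambda_i(y)\ge1/K$. Then $\mu_i\le K\mu_y$. Let $z$ be so close to $y$ that $\lambda_i(z)>0$. Both $F(y)$ and $F(z)$ are then mixtures of the family $\{r_j:j\in J_i\}$, and
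$$F(y)-F(z)=\sum_{j\in J_i}(\theta_j^y-\theta_j^z)(r_j-r_i).$$
By Lemma 4.3, inequality (4.1) and Lemma 4.1(ii),
$$\|F(y)-F(z)\|_p\le C\rho_i\sum_{j\in J_i}\int|\theta_j^y-\theta_j^z|\,d\mu_y\le C\rho_i\sum_{j\in J_i}\Big|\int(\theta_j^y-\theta_j^z)\,d\mu_y\Big|.$$
By (4.2),
$$\int(\theta_j^y-\theta_j^z)\,d\mu_y=\lambda_j(y)-\lambda_j(z)+\sum_{l\in J_i}\big(\lambda_l(z)-\lambda_l(y)\big)\int\theta_j^z\,d\mu_l.$$
As $0\le\theta_j^z\le1$, the modulus of the right-hand side is at most $C|y-z|/\rho_i$.

Hence $\|F(y)-F(z)\|_p\le C|y-z|$ for all $z$ near $y$, with $C$ independent of $y$. Since $O$ is convex, $F$ is $C$-Lipschitz on $O$.

*STEP 3. The estimate up to the boundary.* Let $y$ and $i$ be as above, and let $\xi\in\mathbb S^k$. Then $\rho_i\le C|y-\xi|$ and $|\xi_i-\xi|\le C|y-\xi|$. Moreover $|F(y)-r_i|\le h_i$ pointwise on $\Omega$. Therefore
$$\|F(y)-f(\xi)\|_p\le\|h_i\|_p+|\xi_i-\xi|\le C|y-\xi|.$$
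So $F$ is a $C$-Lipschitz extension of $f$ to the closed ball. ∎

*Proof of Theorem 1.5.* Combine Proposition 4.4, Corollary 2.6 and Claim 1.3. ∎

*Proof of Theorem 1.6 for $1<p<\infty$.* Write $\varphi\in\mathcal S_n$ as $P/Q$ in lowest terms. On $\mathbb T$ we have
$$2\operatorname{Re}\varphi=(P\bar Q+\bar PQ)/|Q|^2\in\mathcal T_n\qquad\text{and}\qquad\mathbf P_-(2\operatorname{Re}\varphi)=\varphi.$$

Each $g\in\mathcal T_n$ is a rational function of $z$ of degree at most $2n$ which takes real values on $\mathbb T$. Its poles are symmetric with respect to $\mathbb T$, so at most $n$ of them lie in $\mathbb D$. Thus $\mathbf P_-$ maps $\mathcal T_n$ into $\mathcal S_n$. By M. Riesz's theorem $\mathbf P_-$ is bounded on $L_p(\mathbb T)$.

Given a Lipschitz mapping $f:\mathbb S^k\to\mathcal S_n$, we extend $2\operatorname{Re}f$ by Proposition 4.4 and then apply $\mathbf P_-$. This shows that $\mathcal S_n$ is Lipschitz connected, and Corollary 2.6 applies. ∎

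## 5. A lower bound for the Lipschitz constant.

We use two known results. By a theorem of Lindenstrauss [BL, Chapter 7], if a Banach space has an $L$-Lipschitz retraction onto a finite dimensional subspace, then it has a linear projection onto that subspace of norm at most $L$. By the Kharshiladze–Lozinskii theorem [C, Chapter 6], every linear projection of $C(I)$ onto $\mathcal P_N$ has norm at least $c\log(N+1)$.

*Proof of Proposition 1.7.* Let $\Pi:C(I)\to R_{m,n}$ be an $L$-Lipschitz retraction. Put
$$Q=2+x^n,\qquad r=1/Q,\qquad V=Q^{-2}\mathcal P_{m+n}.$$
The mappings $\Pi_kf=k\big(\Pi(r+f/k)-r\big)$, $k\ge1$, are $L$-Lipschitz and vanish at $0$.

Fix $f$, and write $\Pi(r+f/k)=P_k/Q_k$ with $Q_k>0$ and $\max_IQ_k=\max_IQ$. The pairs $(P_k,Q_k)$ are bounded, and each of their limit points $(\tilde P,\tilde Q)$ satisfies $\tilde Q=\tilde PQ$. By the degree bound and the normalization, $\tilde Q=Q$. Hence $Q_k\to Q$.

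Now $\Pi_kf=U_k/(QQ_k)$ with a bounded sequence $U_k\in\mathcal P_{m+n}$. So the sequence $(\Pi_kf)$ is relatively compact, and its limit points lie in $V$. The limit along a fixed free ultrafilter defines an $L$-Lipschitz mapping $\Pi_\infty:C(I)\to V$.

Let $u=U/Q^2\in V$. Division with remainder gives $U=aQ-b$, where $a\in\mathcal P_m$ and $\deg b<n$. For large $k$ the function $(1+a/k)/(Q+b/k)$ belongs to $R_{m,n}$ and differs from $r+u/k$ by $O(k^{-2})$. By Claim 1.3, $\Pi_ku\to u$. Thus $\Pi_\infty$ is a retraction onto $V$.

It follows that there is a linear projection $T$ of $C(I)$ onto $V$ with $\|T\|\le L$. Since $1\le Q\le3$ on $I$, the operator $f\mapsto Q^2\,T(f/Q^2)$ is a projection onto $\mathcal P_{m+n}$ of norm at most $9L$. The Kharshiladze–Lozinskii theorem gives the required bound. ∎
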